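\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\let\ep=\varepsilon
\def\cb{\mathbb{C}}
\def\pb{\mathbb{P}}
\def\oc{{\mathcal{O}}}
\def\ac{{\mathcal{A}}}
\def\fc{{\mathcal{F}}}
\def\hc{{\mathcal{H}}}
\def\rc{{\mathcal{R}}}
\def\phi{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main theorem}

\begin{document}
\title{Computations of Bott-Chern classes on flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
\textit{We give a closed formula for the Bott-Chern classes of a filtered
holomorphic vector bundle, valid for all ranks, all characteristic classes
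and all hermitian metrics. It applies to the tautological filtration on any
flag bundle, and extends Mourougane's formula for the total Chern class of the
Euler sequence on $\pb(E)$. It is deduced from a Whitney formula that holds
exactly at the level of forms. We also determine the Grassmann bundles on
which a formula in scalar invariants, like Mourougane's, exists.}%
\footnote{Key words: Bott-Chern classes, flag bundles, Whitney formula,
harmonic numbers. MSC: 32L10, 14M15, 14G40.}

\section*{Introduction}

Let $X$ be a complex manifold and $(E,h)$ a holomorphic hermitian vector
bundle of rank $r$ on $X$, with Chern connection $\nabla=\nabla'+\nabla''$.
We put
$$D':=\nabla',\qquad D'':=\frac{i}{2\pi}\nabla'',\qquad
\Theta_E:=D'D''+D''D'=\frac{i}{2\pi}\nabla^2 .$$
The letters $D'$, $D''$ also denote the induced operators on forms with values
in bundles of homomorphisms, and on scalar forms, where
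$D''D'=-\frac{i}{2\pi}d'd''$. A characteristic class is an invariant
polynomial or power series $\phi$, and $\phi(E):=\phi(\Theta_E)$. Besides the
total Chern class $c(E)=\det(1+\Theta_E)$ we use its logarithm
$$\ell:=\log c=\sum_{d\geq 1}\ell_d,\qquad \ell_d=(-1)^{d-1}(d-1)!\,\ch_d .$$
Every characteristic class is a series in the $\ell_d$. We write $\ac^{p,q}$
for the smooth forms of type $(p,q)$, and $\eta^{(d)}$ for the component of
type $(d,d)$ of a form $\eta$. This component corresponds to the coefficient
of $t^d$ in the generating functions of~\cite{mou}.

A \textit{metrized filtration} $\fc$ is a chain of holomorphic subbundles
$0=E_0\subset E_1\subset\cdots\subset E_m=E$, together with hermitian metrics
on $E$ and on the quotients $F_j=E_j/E_{j-1}$. These metrics are chosen
independently. Let $F$ be the orthogonal sum of the $F_j$. We call $\fc$
\textit{split} if a holomorphic isometry $F\to E$ maps each $F_j$ into $E_j$
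and induces the identity of $F_j$. The Bott-Chern class $\widetilde\phi(\fc)$
lies in
$$\widetilde\ac(X):=\bigoplus_d\ac^{d,d}(X)\big/(\mathrm{Im}\,d'+\mathrm{Im}\,d'')$$
and is characterized by three properties (see lemma~\ref{lem:unique}):
\begin{itemize}
\item $D''D'\widetilde\phi(\fc)=\phi(E)-\phi(F)$;
\item it commutes with pull-back by holomorphic maps;
\item it vanishes when $\fc$ is split.
\end{itemize}
The case $m=2$ is that of a short exact sequence, and the case $m=1$ is that
of two metrics on the same bundle.

\bigskip
These classes originate in the work of Bott and Chern~\cite{bc}, and the
axioms are those of Bismut, Gillet and Soul\'e~\cite{bgs}. They give
Donaldson's functional~\cite{do}, and they are the correction terms in the
relations between arithmetic characteristic classes~\cite{gs}.

They can always be written as integrals along a deformation. To our knowledge,
these integrals have been evaluated only in special situations. For induced
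metrics and flat $E$ this was done by Gillet and Soul\'e on projective
spaces~\cite{gs} and by Maillot on Grassmannians~\cite{mai}. Tamvakis treated
all characteristic classes of a short exact sequence with $E$ projectively
flat~\cite{tam1}, and gave an algorithm for flag varieties~\cite{tam2}. For a
change of metric there is a classical formula for $\ch_2$ (see~\cite{sim}),
and the lack of a closed formula in general is pointed out in~\cite{pt}.
Takhtajan~\cite{tak} computed the cases of $\ch_2$ and $\ch_3$ on a trivial
bundle, and expected explicit formulas in all degrees.

\bigskip
For an arbitrary curvature, Mourougane~\cite{mou} computed the class
$\widetilde c$ of the Euler sequence $\Sigma$ given by
$\oc_E(-1)\subset\pi^\star E^\star$ on $\pi:\pb(E)\to X$, with induced
metrics. Let $\alpha$ be the curvature of $\oc_E(1)$, and let $G$ be the scalar
form $\sum_q(-1)^q\langle\pi^\star\Theta_{E^\star}^q a,a\rangle/\|a\|^2$ at
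the point $[a]$. Put $\hc_n=\sum_{i=1}^n 1/i$ and
$H(x)=\sum_{n\geq1}\hc_nx^n=-\log(1-x)/(1-x)$. His main theorem reads
\begin{equation}\label{eq:mou}
\widetilde c(\Sigma)=-H\Big(1-G+\alpha G+G\,\frac{i}{2\pi}d'd''\log G\Big)\,
G\;\pi^\star c(E^\star).
\end{equation}
Further formulas for the total Chern class and a subbundle of rank one are due
to Andersson~\cite{and} and to Pingali and Takhtajan~\cite{pt}.

\bigskip
We remove the restrictions on the ranks, on the length of the filtration, on
the characteristic class and on the metrics. Let $\fc$ be any metrized
filtration. Give $E/E_{j-1}$ the quotient metric. Let
$\iota_j:F_j\to E/E_{j-1}$ be the inclusion and $\iota_j^\star$ its adjoint.
Consider the $\End(F_j)$-valued forms
$$\Lambda_j:=1+\Theta_{F_j},\qquad
G_j:=\iota_j^\star\,(1+\Theta_{E/E_{j-1}})^{-1}\,\iota_j,$$
and the block matrix
$$W_j:=\begin{pmatrix}G_j\Lambda_j+D''D'G_j&(D''G_j)\Lambda_j\\
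D'G_j&G_j\Lambda_j\end{pmatrix}.$$
The lower right block of such a matrix is denoted by $[\ \cdot\ ]_{22}$.

\begin{main}
\textup{(i)} The following identity of differential forms holds:
$$c(E)=\prod_{j=1}^m\det\Big(\Lambda_j+D''(G_j^{-1}D'G_j)\Big).$$

\textup{(ii)} The Bott-Chern class $\widetilde\ell(\fc)$ is represented by
$$L:=\sum_{j=1}^m\tr\Big(\Lambda_j^{-1}\,[\log W_j]_{22}\Big).$$
Equivalently, $\widetilde{\ch}_{d+1}(\fc)$ is represented by
$(-1)^dL^{(d)}/d!$.

\textup{(iii)} Let $\phi=P(\ell_1,\ell_2,\dots)$ be any characteristic class.
Write $P(x)-P(y)=\sum_d(x_d-y_d)P_d(x,y)$. Then $\widetilde\phi(\fc)$ is
represented by $\sum_dP_d\big(\ell(E),\ell(F)\big)L^{(d-1)}$. In particular
$$\widetilde c(\fc)=\frac{c(E)-c(F)}{\log c(E)-\log c(F)}\;L .$$
\end{main}

The last fraction stands for $c(F)\sum_{n\geq0}(\ell(E)-\ell(F))^n/(n+1)!$.
When the metrics on the $F_j$ are induced from $E$, as they are for the
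tautological filtration on a flag bundle, $W_j-1$ is nilpotent and the
logarithm is a finite sum. On the Grassmann bundle $\pi:\Gr_k(E)\to X$ of
subspaces of dimension $k$, only the term $j=1$ is left. The formula then
involves nothing but the curvature of the tautological subbundle $S$, the
$k\times k$ matrices $A_q=\iota^\star(\pi^\star\Theta_E)^q\iota$, and their
derivatives. For $k=1$ these are the ingredients of~(\ref{eq:mou}).
Theorem~\ref{theo:harm} gives a second representative of $\widetilde c$ on
$\Gr_k(E)$, written with harmonic numbers, which for $k=1$ is exactly the
form~(\ref{eq:mou}).

The proof has two parts. We first regard $G_j$ as a metric with values in
differential forms, and compute its curvature. This gives~(i), and reduces the
problem to a change of metric on each $F_j$. We then apply the double
transgression of~\cite{bgs}, with the resolvent of the curvature in place of
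its exponential. The curvature is an affine function of the deformation
parameter, so that the integral is a logarithm. Resolvents of superconnection
curvatures were used by Quillen~\cite{qui}, and metrics with values in forms
occur in~\cite{bsw}.

\bigskip
Formula~(\ref{eq:mou}) only differentiates scalar forms. One may therefore
hope for a formula on $\Gr_k(E)$ built from the Chern forms of $E$, the traces
of products of $\Theta_S$ and the $A_q$, and the derivatives of these traces.
Theorem~\ref{theo:scalar} shows that this is possible \textit{if and only if
$k=1$ or $r-k\leq2$}. In the last section we treat exact complexes of any
length, and the flag bundles of any reductive group.

\tableofcontents

\section{Bott-Chern forms}
\label{sec:bott}

We identify all our forms by means of the following lemma. Its proof is the
deformation argument of \cite[theorem 1.29]{bgs} and
\cite[theorem 1.2.2]{gs}.

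\begin{lemma}\label{lem:unique}
Suppose that a class $\eta(\fc)\in\widetilde\ac(X)$ is attached to every
metrized filtration with given ranks on every $X$. If $\eta$ commutes with
pull-backs, vanishes on split filtrations and satisfies $D''D'\eta=0$, then
$\eta=0$.
\end{lemma}

\begin{proof}
Describe the filtered bundle by a block upper triangular holomorphic cocycle
$(g_{ab})$. Let $\lambda(z)$ be the diagonal matrix equal to $z^{-j}$ on the
$j$-th block. The cocycle $\lambda(z)g_{ab}\lambda(z)^{-1}$ is holomorphic on
$X\times\cb$, and it defines $F$ at $z=0$. For $z\neq0$ it is isomorphic
through $\lambda(z)$ to the pull-back of $(g_{ab})$. It therefore extends to a
filtered bundle on $X\times\pb^1$. With a partition of unity, choose metrics
that give a split filtration at $z=0$ and give $\fc$ at $z=\infty$. Let
$\eta_1$ be a form representing the class attached to this family. By the
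Poincar\'e-Lelong formula, we have in $\widetilde\ac(X)$
$$\eta(\fc)=\eta_1|_{z=\infty}-\eta_1|_{z=0}
=\int_{\pb^1}\log|z|^2\;D''D'\eta_1=0 .\qedhere$$
\end{proof}

\bigskip
Matrices of forms are always multiplied in the ordinary way, with the wedge
product on the entries and no additional sign. Let $T$ be such a matrix, and
assume that its part of degree zero has positive eigenvalues. We set
\begin{equation}\label{eq:log}
\log T=\int_0^\infty\big((1+s)^{-1}-(T+s)^{-1}\big)\,ds .
\end{equation}
At each point this is the principal logarithm in a finite dimensional algebra,
hence a polynomial in $T$. If the part of degree zero is the identity, it is
the finite sum $-\sum_{n\geq1}(1-T)^n/n$.

Let $(V,v)$ be a bounded complex of holomorphic vector bundles, with
$v:V_j\to V_{j+1}$. Let $N$ be multiplication by $j$ on $V_j$, and put
$\ep=(-1)^N$. Assume that we are given
\begin{itemize}
\item on each $V_j$ an operator $D'$ of square zero, locally equal to
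$d'+\theta$, where the entries of $\theta$ are sums of forms of types
$(d+1,d)$;
\item an element $w\in\bigoplus_{d,j}\ac^{d,d}(X,\Hom(V_j,V_{j-1}))$ with
$w^2=0$ and $D'w=0$, such that the part of degree zero of $\Delta:=vw+wv$ has
positive eigenvalues.
\end{itemize}
Here $D'w$ means $D'\circ w-w\circ D'$, and similarly for $D'v$ and $D''w$. Put
\begin{equation}\label{eq:MK}
\Theta:=D'D''+D''D',\qquad M:=1+\Theta+\ep D'v,\qquad K:=\Delta+\ep D''w .
\end{equation}
Give the parity $p+i+j$ to the $p$-forms with values in $\Hom(V_i,V_j)$, and
let brackets denote supercommutators. The supertrace is $\str T=\tr(\ep T)$ for
even $T$ and $\str T=\tr T$ for odd $T$. This is the usual supertrace of
supermatrices, and it vanishes on supercommutators.

\begin{prop}\label{prop:trans}
We have
$$D''D'\str\big(N\log(K^{-1}M)\,M^{-1}\big)=-\str\log(1+\Theta).$$
\end{prop}

\begin{proof}
For $u\geq0$ consider the odd operators $\delta''=\ep D''+v$ and
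$\delta'_u=\ep D'+uw$. Both have square zero, because $\ep$ anticommutes with
$v$ and $w$, and $D''v=D'w=0$. Hence both commute with
$$M_u:=1+[\delta'',\delta'_u]=M+uK .$$
We have $[\delta'_u,N]=uw$ and $[\delta'',w]=K$. For any matrix of forms $T$,
inspection of the diagonal blocks gives $\str[\delta'_u,T]=D'\str T$ and
$\str[\delta'',T]=D''\str T$. Therefore
\begin{equation}\label{eq:double}
D''D'\str(NM_u^{-1})=u\,D''\str(wM_u^{-1})=u\str(KM_u^{-1})
=u\frac{d}{du}\str\log M_u .
\end{equation}
The last equality follows by differentiating~(\ref{eq:log}). Taking $u=0$
shows that $\str(NM^{-1})$ is $D''D'$-closed.

We claim that $\str\log M_u$ tends to $0$ as $u\to\infty$. Since $w^2=0$, the
element $w$ commutes with $\Delta$ and with $K$. An even matrix $T$ commuting
with $w$ is equal to $[w,v\Delta^{-1}T]$, so its supertrace vanishes. Thus
$\str1=\str\log K=0$. The claim follows from
$\log M_u=\log u+\log(K+M/u)$.

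Put $W=K^{-1}M$, so that $M_u^{-1}=(W+u)^{-1}K^{-1}$. For $a>0$,
$$\int_a^\infty M_u^{-1}\,\frac{du}{u}
=\big(\log(W+a)-\log a\big)W^{-1}K^{-1}
=\big(\log(W+a)-\log a\big)M^{-1}.$$
The integral converges locally uniformly on $X$ with all its derivatives.
Integrating~(\ref{eq:double}) against $du/u$ we get
$$D''D'\str\big(N\log(W+a)M^{-1}\big)=-\str\log M_a .$$
Let $a$ tend to $0$. The matrix $M$ is block triangular with diagonal part
$1+\Theta$, so $\str\log M=\str\log(1+\Theta)$.
\end{proof}

\bigskip
\section{Curvature computations}
\label{sec:curv}

Let $S$ be a holomorphic hermitian vector bundle, and put
$\Lambda=1+\Theta_S$. A \textit{form-valued metric} on $S$ is an element
$G\in\bigoplus_d\ac^{d,d}(X,\End S)$ whose part of degree zero is hermitian
and positive definite. It defines an operator
$D'_G:=G^{-1}\circ D'\circ G=D'+G^{-1}D'G$ of square zero. We set
$$\Lambda_G:=1+D'_GD''+D''D'_G=\Lambda+D''(G^{-1}D'G),\qquad
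c(S,G):=\det\Lambda_G .$$
If $G$ has degree zero, then $c(S,G)$ is the Chern form of the metric
$\langle G\,\cdot,\cdot\rangle$. In general, the Leibniz rule gives
\begin{equation}\label{eq:GL}
G\Lambda_G=G\Lambda+D''D'G-(D''G)G^{-1}(D'G).
\end{equation}

\bigskip
Now consider an exact sequence $0\to S\stackrel{\iota}{\to}E\to Q\to0$, with
the metrics induced from $E$. In the orthogonal smooth splitting $E=S\oplus Q$
we have
$$D'_E=\begin{pmatrix}D'&0\\ \beta&D'\end{pmatrix},\qquad
D''_E=\begin{pmatrix}D''&\gamma\\ 0&D''\end{pmatrix}.$$
Here $\beta\in\ac^{1,0}(X,\Hom(S,Q))$ is the second fundamental form and
$\gamma=-\frac{i}{2\pi}\beta^\star$. As these two operators have square zero,
$D'\beta=0$ and $D''\gamma=0$. The curvature of $E$ is
\begin{equation}\label{eq:blocks}
\Theta_E=\begin{pmatrix}A&B\\ C&R\end{pmatrix}
:=\begin{pmatrix}\Theta_S+\gamma\beta&D'\gamma\\
D''\beta&\Theta_Q+\beta\gamma\end{pmatrix}.
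\end{equation}
We put
$$Y:=1+R,\qquad A_q:=\iota^\star\Theta_E^q\iota,\qquad
G:=\iota^\star(1+\Theta_E)^{-1}\iota=\sum_{q\geq0}(-1)^qA_q .$$
Taking the Schur complement of $Y$ in $1+\Theta_E$ gives
\begin{equation}\label{eq:schur}
G^{-1}=\Lambda+\gamma\beta-BY^{-1}C,\qquad \det Y=c(E)\det G .
\end{equation}

The next lemma expresses in terms of $G$ alone the three other products that
will occur.

\begin{lemma}\label{lem:elim}
We have
$$BY^{-1}\beta=-G^{-1}D'G,\qquad \gamma Y^{-1}C=(D''G)G^{-1},\qquad
\gamma Y^{-1}\beta=1-G\Lambda_G .$$
\end{lemma}

\begin{proof}
The blocks of $\rho=(1+\Theta_E)^{-1}$ are
$$\rho_{11}=G,\quad\rho_{12}=-GBY^{-1},\quad\rho_{21}=-Y^{-1}CG,\quad
\rho_{22}=Y^{-1}+\rho_{21}G^{-1}\rho_{12}.$$
By the Bianchi identity, $\rho$ commutes with $D'_E$ and $D''_E$. In blocks,
this gives
$$D'G=\rho_{12}\beta,\qquad D''G=-\gamma\rho_{21},\qquad
D''\rho_{12}=G\gamma-\gamma\rho_{22}.$$
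The first two formulas follow. Moreover
\begin{align*}
D''D'G&=(G\gamma-\gamma\rho_{22})\beta+\rho_{12}C\\
&=G(\gamma\beta-BY^{-1}C)-\gamma Y^{-1}\beta+(D''G)G^{-1}(D'G).
\end{align*}
By~(\ref{eq:schur}) the first term is $1-G\Lambda$. Substitution
in~(\ref{eq:GL}) gives the third formula.
\end{proof}

If $a$ and $b$ are rectangular matrices of odd forms, then
$\tr(ab)^n=-\tr(ba)^n$ for $n\geq1$. Hence $\det(1-ab)\det(1-ba)=1$. (The case
where $a$ is a column is used in~\cite{pt}.) Together
with~(\ref{eq:schur}), this gives for every scalar $s$
\begin{equation}\label{eq:odd}
\det(Y-s\beta\gamma)=\frac{c(E)\det G}{\det(1-s\gamma Y^{-1}\beta)} .
\end{equation}

\begin{prop}\label{prop:whitney}
Give $Q$ the quotient metric and $S$ an arbitrary metric, and let
$G=\iota^\star(1+\Theta_E)^{-1}\iota$. Then $G$ is a form-valued metric on
$S$, and
$$c(E)=c(S,G)\,c(Q)$$
as differential forms.
\end{prop}

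\begin{proof}
The part of degree zero of $G$ is $g=\iota^\star\iota$, which is positive
definite. Assume first that $S$ has the induced metric, and take $s=1$
in~(\ref{eq:odd}). The left hand side is $c(Q)$. By lemma~\ref{lem:elim} the
denominator is $\det G\cdot c(S,G)$. This is the result.

In general $G=gG_0$, where $G_0$ is formed with the induced metric. The
$(1,0)$-part of the Chern connection of the induced metric is
$g^{-1}\circ D'\circ g$. Hence
$D'_G=G_0^{-1}\circ(g^{-1}\circ D'\circ g)\circ G_0$ does not depend on the
metric of $S$, and neither does $c(S,G)$.
\end{proof}

\bigskip
\section{On the generating function of Bott-Chern forms}
\label{sec:main}

For a form-valued metric $G$ on a holomorphic hermitian bundle $S$, put
$$W(G):=\begin{pmatrix}G\Lambda+D''D'G&(D''G)\Lambda\\ D'G&G\Lambda\end{pmatrix},
\qquad L(G):=\tr\big(\Lambda^{-1}[\log W(G)]_{22}\big).$$
The off-diagonal blocks of $W(G)$ have types $(d,d+1)$ and $(d+1,d)$, so
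$L(G)$ is a sum of forms of types $(d,d)$.

\begin{prop}\label{prop:change}
We have $D''D'L(G)=\log c(S,G)-\log c(S)$.
\end{prop}

\begin{proof}
Apply proposition~\ref{prop:trans} to $V_0=V_1=S$, with $v$ the identity map.
Take the operator $D'_G$ on $V_0$, the operator $D'$ on $V_1$, and
$w=G^{-1}:V_1\to V_0$. The condition $D'w=0$ is the definition of $D'_G$. We
have $D'v=D'-D'_G=-G^{-1}D'G$, and $\ep=-1$ on $V_1$. Hence
$$M=\begin{pmatrix}\Lambda_G&0\\ G^{-1}D'G&\Lambda\end{pmatrix},\quad
K=\begin{pmatrix}G^{-1}&D''(G^{-1})\\ 0&G^{-1}\end{pmatrix},\quad
K^{-1}=\begin{pmatrix}G&D''G\\ 0&G\end{pmatrix}.$$
By~(\ref{eq:GL}), $K^{-1}M=W(G)$. As $M^{-1}$ is lower triangular, we get
$\str(N\log(K^{-1}M)M^{-1})=-L(G)$. Finally
$\str\log(1+\Theta)=\log c(S,G)-\log c(S)$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The metric of $E/E_j$ is the quotient of that of $E/E_{j-1}$. So
proposition~\ref{prop:whitney} gives $c(E/E_{j-1})=c(F_j,G_j)\,c(E/E_j)$ for
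$1\leq j\leq m$. These identities imply~(i).

We have $L=\sum_jL(G_j)$. By~(i) and proposition~\ref{prop:change},
$D''D'L=\ell(E)-\ell(F)$. The construction of $L$ commutes with pull-backs. If
$\fc$ is split, then $G_j=\Lambda_j^{-1}$. In this case $D'G_j=D''G_j=0$ by the
Bianchi identity, so $W_j=1$ and $L=0$. Thus $L$ has the three properties which
characterize $\widetilde\ell$ by lemma~\ref{lem:unique}. This proves~(ii).

The forms $P_d(\ell(E),\ell(F))$ are $D'$-closed and $D''$-closed. Applying
$D''D'$ to the form in~(iii) therefore gives
$$\sum_dP_d\big(\ell(E),\ell(F)\big)\big(\ell_d(E)-\ell_d(F)\big)
=\phi(E)-\phi(F).$$
The two other properties are inherited from $L$. For a multiplicative class
$\phi=\exp(\sum_d a_d\ell_d)$ we may take
$P_d=a_d(P(x)-P(y))/(\log P(x)-\log P(y))$. This yields
\begin{equation}\label{eq:mult}
\widetilde\phi(\fc)=\frac{\phi(E)-\phi(F)}{\log\phi(E)-\log\phi(F)}
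\sum_{d\geq1}a_dL^{(d-1)} .
\end{equation}
The total Chern class is the case where all the $a_d$ are equal to $1$.
\end{proof}

For the Todd class, $a_d$ in~(\ref{eq:mult}) is the coefficient of $x^d$ in
$x/(1-e^{-x})$.

\bigskip
\section{Expressions with harmonic numbers}
\label{sec:harm}

In this section $\Sigma=(0\to S\to E\to Q\to0)$ carries the induced metrics,
and $S$ has rank $k$. The main example is the tautological sequence on a
Grassmann bundle. We keep the notation of section~\ref{sec:curv}. Since
$G_2=(1+\Theta_Q)^{-1}$, we have $W_2=1$, and the main theorem reads
$\widetilde\ell(\Sigma)=L(G)$.

Lemma~\ref{lem:elim} also eliminates $Q$ from the original representative of
Bott and Chern, which we now recall (\cite[\S4]{bc}; in this form
\cite[\S1]{mou} and \cite[theorem 2]{tam1}). Replace $\beta$ by $u\beta$ in
$D'_E$, leaving $D''_E$ unchanged. The resulting connection has curvature
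$$\Theta_u=\begin{pmatrix}\Theta_S+u\gamma\beta&B\\
uC&\Theta_Q+u\beta\gamma\end{pmatrix}.$$
If $P_S$ is the orthogonal projection on $S$, then
\begin{equation}\label{eq:bc}
\widetilde c(\Sigma)=\int_0^1\frac{\Phi(u)-\Phi(0)}{u}\,du,\qquad
\Phi(u)=\frac{d}{d\lambda}\Big|_{\lambda=0}\det(1+\Theta_u+\lambda P_S).
\end{equation}

Let $\hc[\ \cdot\ ]$ be the linear map on polynomials in $s$ that sends $s^n$
to $\hc_n$, with $\hc_0=0$. Write $\det_dZ$ for the coefficient of $t^d$ in
$\det(1+tZ)$.

\begin{theo}\label{theo:harm}
Consider the $k\times k$ matrices $T:=1-G\Lambda_G$ and
$$\Gamma(s):=s\Lambda+(1-s)G^{-1}
+s(1-s)\,G^{-1}(D'G)(1-sT)^{-1}(D''G)G^{-1}.$$
The form~\textup{(\ref{eq:bc})} representing $\widetilde c(\Sigma)$ is equal to
$$-\,\hc\left[\frac{\det_{k-1}\Gamma(s)}{\det(1-sT)}\right]\,\det G\;c(E).$$
\end{theo}

\begin{proof}
By lemma~\ref{lem:elim}, $T=\gamma Y^{-1}\beta$ has no part of degree zero, so
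the expression in brackets is a polynomial in $s$. Put $s=1-u$. The lower right
block of $1+\Theta_u$ is $Y-s\beta\gamma$, and its inverse is
$Y^{-1}+sY^{-1}\beta(1-sT)^{-1}\gamma Y^{-1}$. Its Schur complement in
$1+\Theta_u$ is therefore
$$s\Lambda+u\big(\Lambda+\gamma\beta-BY^{-1}C\big)
-us\,(BY^{-1}\beta)(1-sT)^{-1}(\gamma Y^{-1}C).$$
This is $\Gamma(s)$, by~(\ref{eq:schur}) and lemma~\ref{lem:elim}.
With~(\ref{eq:odd}) we obtain
$$\det(1+\Theta_u+\lambda P_S)
=\frac{\det(\Gamma(s)+\lambda)}{\det(1-sT)}\,\det G\;c(E).$$
It remains to take the coefficient of $\lambda$ and to use
$\int_0^1((1-u)^n-1)\,du/u=-\hc_n$.
\end{proof}

For $k=1$ the numerator is $1$, and $\hc[(1-sT)^{-1}]=H(T)$. On $\pb(E)$ we
have $\Lambda_G=1-\alpha-\frac{i}{2\pi}d'd''\log G$, and we
recover~(\ref{eq:mou}).

\bigskip
\section{Some special cases}
\label{sec:special}

\subsection{On the first components}
Let $\Sigma$ be as in section~\ref{sec:harm}. The off-diagonal blocks of $W(G)$
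begin with $-D''A$ and $-D'A$, which have degree $3$. Expanding the logarithm,
we get
\begin{equation}\label{eq:low}
L(G)=\tr\big(\Lambda^{-1}\log(G\Lambda)\big)-\frac12\tr(D'A\;D''A)
+(\text{terms of degree}\geq8).
\end{equation}
In particular $L^{(0)}=0$ and
$$L^{(1)}=\tr(\Theta_S-A),\qquad
L^{(2)}=\tr\Big(A_2-\frac12A^2+A\Theta_S-\frac32\Theta_S^2\Big).$$

If $E$ is projectively flat, say $\Theta_E=\omega\,\mathrm{Id}$, then
$G=(1+\omega)^{-1}$ and $W(G)$ is block diagonal. In all degrees we find
$$L(G)=-\tr H(-\Theta_S)-\log(1+\omega)\,\tr\big((1+\Theta_S)^{-1}\big).$$
This is the generating function of the formulas of Tamvakis~\cite{tam1} for
the power sums.

\subsection{On projective bundles and complete flags}
The term $-\tr H(-\Theta_S)$, which is the whole answer when $E$ is flat, can
be split off in general.

\begin{prop}\label{prop:path}
In the main theorem, any of the terms $L(G_j)$ may be replaced by $L'(G_j)$,
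where
$$L'(G):=-\tr H(-\Theta_S)+\int_0^1\tr\big(\Lambda_{G^s}^{-1}\log G\big)\,ds .$$
If $S$ has rank one, then
$$L'(G)=\frac{\log\Lambda}{\Lambda}
+\frac{\log\Lambda_G-\log\Lambda}{\Lambda_G-\Lambda}\,\log G .$$
\end{prop}

\begin{proof}
Put $\psi=\log G$, $G^s=e^{s\psi}$ and $D'_s=D'_{G^s}$. Then
$\frac{d}{ds}D'_s=[D'_s,\psi]$, so that
$\frac{d}{ds}\Lambda_{G^s}=D''D'_s\psi$. As $\Lambda_{G^s}$ commutes with
$D'_s$ and $D''$,
$$D''D'\tr\big(\Lambda_{G^s}^{-1}\psi\big)=\frac{d}{ds}\log c(S,G^s).$$
The first term of $L'(G)$ is the closed form $\tr(\Lambda^{-1}\log\Lambda)$.
Hence $D''D'L'(G)=D''D'L(G)$. If $G=\Lambda^{-1}$, then
$\Lambda_{G^s}=\Lambda$ and $L'(G)=0$. So lemma~\ref{lem:unique} applies to
$L(G_j)-L'(G_j)$. In rank one $\Lambda_{G^s}=(1-s)\Lambda+s\Lambda_G$, which
gives the second formula.
\end{proof}

Consider the Euler sequence on $\pb(E)$, and put
$\alpha_G=\alpha+\frac{i}{2\pi}d'd''\log G$. We obtain
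$$\widetilde\ell(\Sigma)=-H(\alpha)
+\log G\sum_{p,q\geq0}\frac{\alpha^p\,\alpha_G^q}{p+q+1}.$$
By the main theorem this determines $\widetilde\phi(\Sigma)$ for every $\phi$.

When all the $F_j$ are line bundles, as on a complete flag bundle, we have
$$\widetilde c(\fc)=\sum_{j=1}^r\log(G_j\Lambda_j)\prod_{i<j}\Lambda_i
\prod_{i>j}\big(\Lambda_i+D''D'\log G_i\big).$$
Indeed this form commutes with pull-backs and vanishes in the split case. Its
image by $D''D'$ is a telescoping sum, equal to $c(E)-c(F)$ by part~(i) of the
main theorem.

\subsection{For curves and surfaces}
Let $\Sigma$ be the tautological sequence on $\Gr_k(E)$, with $\dim X\leq2$.
Let $I$ be the ideal of forms generated by $\pi^\star\ac^{1,1}(X)$. It is
stable under $D'$ and $D''$, and $I^3=0$. The entries of $A_q$ lie in $I^q$.
Thus $\log G=-A+A_2-\frac12A^2$, and $\Lambda_{G^s}=\Lambda-sD''D'A$ modulo
$I^2$. Proposition~\ref{prop:path} gives
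\begin{align*}
\widetilde\ell(\Sigma)={}&-\tr H(-\Theta_S)-\tr(\Lambda^{-1}A)\\
&+\tr\Big(\Lambda^{-1}\big(A_2-\tfrac12A^2\big)\Big)
-\frac12\tr\big(\Lambda^{-1}(D''D'A)\Lambda^{-1}A\big).
\end{align*}
Over a curve the second line vanishes.

\subsection{For two metrics on a bundle}
Let $h$ and $h_1=h(g\,\cdot,\cdot)$ be two metrics on $S$. The form
$$\tr\Big(\Lambda^{-1}\big([\log W(g)]_{22}-\log\Lambda\big)\Big)$$
commutes with pull-backs and vanishes for $g=1$. By
proposition~\ref{prop:change} its image by $D''D'$ is
$\ell(S,h_1)-\ell(S,h)$. It therefore represents the Bott-Chern class of the
change of metric.

In particular, let $g$ be the matrix of $h_1$ in a local holomorphic frame, and
take for $h$ the flat metric of that frame. We get potentials for the Chern
character forms in all degrees:
$$\ch_{d+1}(S,h_1)=\frac{(-1)^d}{d!}\,D''D'\left(\tr\left[\log
\begin{pmatrix}g+D''D'g&D''g\\ D'g&g\end{pmatrix}\right]_{22}\right)^{(d)}.$$
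The potentials found in~\cite{tak} for $d=1,2$ are rational in the entries of
$g$ and their derivatives. To get potentials of this kind for every $d\geq1$,
apply the main theorem to the complete flag defined by the frame, with the flat
metrics on the lines $F_j$. Then $\Lambda_j=1$, and the part of degree zero of
$W_j$ is scalar, so logarithms occur only in $L^{(0)}$.

\bigskip
\section{On scalar expressions}
\label{sec:scalar}

Fix $1\leq k<r$, and let $\Sigma$ be the tautological sequence on $\Gr_k(E)$
with its induced metrics. We omit $\pi^\star$. We call \textit{moments} the
Chern forms of $E$ and the traces of products of $\Theta_S,A_1,A_2,\dots$ A
\textit{scalar expression} is a polynomial with complex coefficients in the
moments and in their images by $D'$, $D''$ and $D''D'$. For a homogeneous
characteristic class $\phi$, we say that $\widetilde\phi$ is \textit{scalar} if
one scalar expression represents $\widetilde\phi(\Sigma)$ for all $X$ and all
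$(E,h)$ of rank $r$.

\begin{theo}\label{theo:scalar}
If $k=1$ or $r-k\leq2$, then $\widetilde\phi$ is scalar for every homogeneous
$\phi$. If $k\geq2$ and $r-k\geq3$, then $\widetilde{c_4}$ is not scalar.
\end{theo}

\begin{proof}[Proof of the first assertion]
It is enough to treat the classes $c_d$. Indeed
$c(S\oplus Q)=c(E)-D''D'\widetilde c$ is then given by scalar expressions, and
the proof of part~(iii) of the main theorem applies with the $c_d$ in place of
the $\ell_d$. The case $k=1$ is~(\ref{eq:mou}).

By Chern-Weil theory, for any invariant polynomial of $\Theta_u$, the
coefficients of the positive powers of $u$ are exact. Hence we may replace
$P_S$ by $P_S-1$ in~(\ref{eq:bc}) without changing the class. Put
$U=\Lambda+u\gamma\beta$. Then $\Phi(u)$ is replaced by
$$-\det U\cdot{\det}_{r-k-1}\big(1+\Theta_Q+u\beta\gamma-uCU^{-1}B\big).$$
The last factor is $1$ if $r-k=1$. If $r-k=2$ it is
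$$2+c_1(E)-\tr\Theta_S-u\tr(\gamma\beta)-u\tr(U^{-1}BC).$$
Since $\gamma\beta=A-\Theta_S$ and $BC=A_2-A^2$, we get a polynomial in the
moments in both cases.
\end{proof}

For the second assertion we work with generic curvatures. Write $x=\Theta_S$
and $y=\Theta_Q$. Let $\rc$ be the free graded commutative algebra on the
entries of $x,y,B,C$, of type $(1,1)$, of $\beta$, of type $(1,0)$, and of
$\gamma$, of type $(0,1)$. Define odd derivations $D'$ and $D''$ of $\rc$ by
\begin{equation}\label{eq:rules}
D'\gamma=B,\quad D'C=y\beta-\beta x,\qquad
D''\beta=C,\quad D''B=x\gamma-\gamma y,
\end{equation}
all other values on the generators being zero. The covariant derivatives obey
the same rules, by~(\ref{eq:blocks}) and the Bianchi identity. So these
derivations compute the derivatives of traces of products of the six matrices.

\begin{lemma}\label{lem:free}
An element of $\rc$ of type $(4,4)$ is zero if its value, in unitary frames of
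$S$ and $Q$, vanishes at every point of every $\Gr_k(E)$.
\end{lemma}

\begin{proof}
By~(\ref{eq:blocks}), the entries of $\Theta_E$, $\beta$ and $\gamma$ also
generate $\rc$ freely. Take a holomorphic frame of $E$ which is normal at a
point of $X$, and consider the subspace spanned by its first $k$ vectors at
that point. There $\beta=dz$, where $z$ is the standard matrix of coordinates
on the fiber. The curvature $\Theta_E$ at that point can be any hermitian
tensor. A polynomial that vanishes on hermitian tensors vanishes on all complex
tensors. So we may take $\dim X=4r^2$ and substitute
$\sum_{n=1}^4d\xi_{ijn}\wedge d\overline\xi_{ijn}$ for the entry $(i,j)$ of
$\Theta_E$, where the $\xi_{ijn}$ are coordinates on $X$. The monomials of
degree at most $4$ in these forms are linearly independent over the exterior
algebra on $dz$ and $d\overline z$.
\end{proof}

\begin{proof}[Proof of the second assertion]
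By~(\ref{eq:rules}) we have $D'A=B\beta$ and $D''A=-\gamma C$. Put
$$\sigma=\tr(\gamma\beta),\qquad
\tau=\tr(B\beta\gamma C)=-\tr(D'A\;D''A),\qquad \tau'=\tr(\gamma\beta BC).$$
By~(\ref{eq:low}), the forms $L^{(0)}$, $L^{(1)}$, $L^{(2)}$ and
$L^{(3)}-\tau/2$ are scalar expressions. Hence so are the forms
$\ell_d(S\oplus Q)=\ell_d(E)-D''D'L^{(d-1)}$ for $d\leq3$. Now $c_4-\ell_4$ is
a polynomial in $\ell_1,\ell_2,\ell_3$. The main theorem thus represents
$\widetilde{c_4}$ by $\tau/2$ plus a scalar expression.

Assume that $\widetilde{c_4}$ is scalar. Then there is a scalar expression
$\eta$ of type $(3,3)$ such that
\begin{equation}\label{eq:absurd}
D''D'(\tau-\eta)=0 .
\end{equation}
We may remove from $\eta$ the multiples of $c_3(E)$ and of the images of
moments by $D''D'$, as they do not affect~(\ref{eq:absurd}). By
lemma~\ref{lem:free}, the identity~(\ref{eq:absurd}) holds in $\rc$.

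Let $J\subset\rc$ be the ideal generated by the entries of $x$ and by $\tr y$,
$\sigma$, $D'\sigma$, $D''\sigma$, $D''D'\sigma$. It is stable under $D'$ and
$D''$, and it contains the moments of type $(1,1)$. A monomial of $\eta$ with
at least two factors involves such a moment or one of its derivatives, so it
lies in $J$. Modulo $J$, the form $\eta$ is therefore a linear combination of
$\tr A_3$, $\tr(AA_2)$ and $\tr A^3$. We have $A_2=A^2+BC$ and
$\tr A_3=\tr(A^3+2ABC+BRC)$, with $R=y+\beta\gamma$. So there are constants
$\mu_1,\mu_2,\mu_3$ such that
$$\eta\equiv\mu_1\big(\tr(ByC)+\tau\big)+\mu_2\,\tau'
+\mu_3\tr\big((\gamma\beta)^3\big)\pmod J .$$
Grade $\rc$ by the total degree in the entries of $\beta$ and $C$. The two
derivations preserve this grading, and $J$ is homogeneous. The parts of degrees
one and two of~(\ref{eq:absurd}) give
\begin{equation}\label{eq:two}
\mu_1\,D''D'\tr(ByC)\in J,\qquad
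(1-\mu_1)\,D''D'\tau-\mu_2\,D''D'\tau'\in J .
\end{equation}
Modulo the entries of $x$, the rules~(\ref{eq:rules}) yield
\begin{align*}
D'\sigma&=\tr(B\beta),\qquad D''\sigma=-\tr(\gamma C),\qquad
D''D'\sigma=\tr(BC-\gamma y\beta),\\
D''D'\tr(ByC)&=\tr(By^2C-\gamma y^3\beta),\\
D''D'\tau&=-\tr\big((BC-\gamma y\beta)^2\big),\\
D''D'\tau'&=\tr\big((BC-\gamma y\beta)BC+B\beta\gamma yC-\gamma CBy\beta
+\gamma\beta(ByC-\gamma y^2\beta)\big).
\end{align*}

We now apply three homomorphisms from $\rc$ to the exterior algebra on
generators $\theta_1,\dots,\theta_4$. In each of them the matrices that are not
mentioned are sent to zero, and $e_{ij}$ denotes an elementary matrix of the
appropriate size. These matrices exist because $k\geq2$ and $r-k\geq3$. The
first line above shows that each homomorphism kills $J$.
\begin{itemize}
\item Take $y=e_{12}+e_{23}$, $B=e_{11}$, $C=e_{31}$. Then $D''D'\tr(ByC)$ is
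sent to $1$. Hence $\mu_1=0$.
\item Take $y=e_{11}-e_{33}$, $\beta=\theta_1e_{11}+\theta_2e_{22}$,
$\gamma=\theta_3e_{12}+\theta_4e_{21}$. Then
$\gamma\beta=\theta_3\theta_2e_{12}+\theta_4\theta_1e_{21}$ and
$\gamma y\beta=\gamma y^2\beta=\theta_4\theta_1e_{21}$. So $D''D'\tau$ is sent
to $0$, and $D''D'\tau'$ to $-\theta_3\theta_2\theta_4\theta_1$. Hence
$\mu_2=0$.
\item Take $B=e_{11}+e_{22}$, $C=e_{11}-e_{22}$. Then $D''D'\tau$ is sent to
$-2$.
\end{itemize}
As $\mu_1=\mu_2=0$, the last value contradicts~(\ref{eq:two}).
\end{proof}

\bigskip
\section{Some extensions}
\label{sec:ext}

\subsection{On exact complexes}
Let $(V,v)$ be a bounded exact complex of holomorphic vector bundles with
arbitrary hermitian metrics. It is called split if it is a holomorphic
orthogonal sum of two-term complexes whose differentials are isometries. By
\cite[theorem 1.29]{bgs} there is a unique class $\widetilde\ell(V)$ that
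commutes with pull-backs, vanishes on split complexes, and satisfies
$D''D'\widetilde\ell(V)=-\sum_j(-1)^j\ell(V_j)$. We have chosen the
normalization that agrees with the previous one for a short exact sequence
placed in degrees $0,1,2$.

\begin{theo}\label{theo:complex}
Put $M=1+\Theta_V+\ep D'v$ and $K=vv^\star+v^\star v+\ep D''v^\star$. Then
$\widetilde\ell(V)$ is represented by
$$\str\Big(N\big(\log(K^{-1}M)-\log M\big)M^{-1}\Big).$$
\end{theo}

\begin{proof}
We have $D'v^\star=0$ because $v$ is holomorphic, and $vv^\star+v^\star v$ is
positive definite because the complex is exact. So
proposition~\ref{prop:trans} applies with $w=v^\star$. As $M$ is triangular,
the term containing $\log M$ is the closed form
$\sum_j(-1)^jj\tr H(-\Theta_{V_j})$. This gives the differential equation. The
form commutes with pull-backs. For a split complex $K=1$, and the form
vanishes.
\end{proof}

\subsection{On flag bundles of reductive groups}
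Let $\mathbf G$ be a connected complex reductive group, $\mathbf K$ a maximal
compact subgroup and $\mathbf P$ a parabolic subgroup. Choose a one-parameter
subgroup $\lambda$, with $\lambda(S^1)\subset\mathbf K$, such that $\mathbf P$
is the set of $g$ for which $\lambda(z)g\lambda(z)^{-1}$ has a limit at $z=0$.
This limit is the projection of $\mathbf P$ onto the centralizer $\mathbf L$ of
$\lambda$.

Let $\mathcal P$ be a holomorphic principal $\mathbf P$-bundle with a smooth
reduction to $\mathbf K\cap\mathbf P=\mathbf K\cap\mathbf L$. The main example
is the bundle $\mathcal G\to\mathcal G/\mathbf P$, where $\mathcal G$ is a
holomorphic $\mathbf G$-bundle with a reduction to $\mathbf K$. The
$\mathbf G$-bundle and the $\mathbf L$-bundle induced by $\mathcal P$ have
Chern connections, and they play the parts of $E$ and $F$. We call
$\mathcal P$ split if it is induced, together with its reduction, from a
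holomorphic $\mathbf L$-bundle. For an invariant polynomial $\phi$ on the Lie
algebra of $\mathbf G$, the three properties of the introduction determine at
most one class $\widetilde\phi(\mathcal P)$. Indeed the proof of
lemma~\ref{lem:unique} applies with this $\lambda$. The required reduction on
the deformation exists because $\mathbf P/(\mathbf K\cap\mathbf P)$ is
contractible.

Let $V$ be a representation of $\mathbf G$ with a $\mathbf K$-invariant metric.
Its $\lambda$-weight spaces are orthogonal, and the sum of those of weight at
least $n$ is stable under $\mathbf P$. The associated vector bundle thus
carries a metrized filtration. Let $L_V$ be the form attached to it by the main
theorem.

\begin{theo}\label{theo:red}
Every homogeneous invariant polynomial of degree $d\geq1$ is a finite sum
$\phi(\xi)=\sum_Va_V\tr_V(\xi^d)$. For any such expression,
$\widetilde\phi(\mathcal P)$ is represented by
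$$(-1)^{d-1}d\sum_Va_VL_V^{(d-1)} .$$
\end{theo}

\begin{proof}
The first assertion is classical. An invariant polynomial is determined by its
restriction to the Lie algebra of a maximal torus, and this restriction is
invariant under the Weyl group. The $d$-th powers of the weights of the torus
span the polynomials of degree $d$. The sum of the characters of the torus in
a Weyl orbit is an integral combination of characters of $\mathbf G$. Averaging
over the Weyl group gives the assertion.

The graded bundle of the filtration attached to $V$ is the hermitian bundle
associated with $V$ and the induced $\mathbf L$-bundle. The filtration is split
when $\mathcal P$ is split. Since $\tr\Theta^d=(-1)^{d-1}d\,\ell_d$, the three
properties follow from the main theorem.
\end{proof}

\end{document}
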